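# Constraint bifurcation at higher spin and in higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the constraint bifurcation of $D=3$ Schouten gravity to higher spins and dimensions. For every even spin $s$ and every $D\ge5$, a cubic Lovelock-type vertex breaks the entire linearized Weyl symmetry and adds exactly $\frac{s(D-3)+4}{2(D-1)}\binom{D+s-4}{s-2}$ degrees of freedom. A quartic vertex produces a jump for any finite tower of spins in any $D\ge3$. For Schouten gravity in any $D\neq4$, the lower count holds on an open set only if the metric is Ricci-flat there. The known bifurcation condition says that a slice is characteristic for a second cone. We prove that the Cauchy problem is well posed on slices spacelike for both cones, and that perturbation theory with a regular first-order field has a single obstruction.

## 1. Introduction

Interactions can destroy a gauge symmetry of a free theory and so change its number of degrees of freedom (DoF). Deser, Ertl and Grumiller [1] traced this effect through the Dirac algorithm of $D=3$ Schouten gravity, the purely quadratic part of new massive gravity (NMG) [2]. They found two DoF in general, but one if $G^{00}=0$. They asked for explicit examples in $D>3$ with spins above 2, or towers of spins. They also asked how perturbation theory works when a variable in the vertices has no propagator. We answer the first question and the classical part of the second.

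The closest earlier work concerns spin 2. Related branchings occur in NMG and its $D=3$ relatives [3,4], and the regular branch of Born–Infeld NMG was analyzed recently [5]. In $D\ne4$, the Hamiltonian form of Weyl-squared gravity is given in [6]. The generic count for Schouten gravity with an Einstein term, and its Galileon interaction, follow from the Stückelberg method [7]. Well-posedness of quadratic gravity is treated in [8], for $D=4$ or for a tuning of the couplings different from the one below.

We study two families. The first is Schouten gravity in $D\geq3$,
$$
I=\int d^Dx\sqrt{-g}\,\big(G^{\mu\nu}S_{\mu\nu}+aR-2\Lambda\big),\qquad S_{\mu\nu}=\frac{1}{D-2}\Big(R_{\mu\nu}-\frac{R\,g_{\mu\nu}}{2(D-1)}\Big).\tag{1}
$$
We call it *pure* if $a=\Lambda=0$ and $D\ne4$. The model of [1] is the pure $D=3$ case. The second family describes a symmetric tensor $h$ of even rank $s=2m$ in flat space of dimension $D\ge5$,
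$$
I=\int d^Dx\,\Big[\tfrac12\,h\cdot\mathcal Bh+\tfrac13\,h\cdot E(h,h)\Big].\tag{2}
$$
Both terms, defined below, contain $2s$ derivatives. The signature is mostly plus.

Section 2 identifies the matrix that controls the bifurcation. Section 3 counts DoF and treats towers. Section 4 develops perturbation theory and solves the Cauchy problem of (1). Section 5 lists sufficient conditions for the effect.

## 2. Constraint analysis

### Schouten gravity

Let $J=\operatorname{tr}S$, $\sigma_2=\frac12(J^2-|S|^2)$, and let $W$ be the Weyl tensor. The field equation is $\mathcal E=B+Q(g,S)=0$, where
$$
\begin{aligned}
B_{\mu\nu}&=\Box S_{\mu\nu}-\nabla_\mu\nabla_\nu J+2W_{\mu\rho\nu\sigma}S^{\rho\sigma}+|S|^2g_{\mu\nu}-D\,(S^2)_{\mu\nu},\\
Q&=(D-4)(\sigma_2\,g-JS+S^2)+a(D-2)(S-Jg)+\Lambda g .
\end{aligned}\tag{3}
$$
The Bach tensor $B$ is traceless, so the trace $T=\operatorname{tr}\mathcal E$ has only second order:
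$$
T=(D-2)(D-4)\sigma_2-a(D-1)(D-2)J+D\Lambda .
$$
Its variation is
$$
\delta T=-\mathcal G^\mu{}_\nu\,\delta S^\nu{}_\mu,\qquad \mathcal G^{\mu\nu}=(D-4)G^{\mu\nu}+a(D-1)(D-2)g^{\mu\nu}.\tag{4}
$$
For $D=3$ this tensor already appears in [3]. Under $\hat g=e^{2\phi}g$, with $\phi_\mu=\nabla_\mu\phi$, the standard transformation laws [9] are
$$
\begin{aligned}
\hat S&=S+\Phi,\qquad \Phi_{\mu\nu}=-\nabla_\mu\phi_\nu+\phi_\mu\phi_\nu-\tfrac12\phi^\rho\phi_\rho\, g_{\mu\nu},\\
e^{2\phi}\hat B_{\mu\nu}&=B_{\mu\nu}+(\mathcal KS)_{\mu\nu}+(D-4)W_{\mu\rho\nu\sigma}\phi^\rho\phi^\sigma,\\
(\mathcal KS)_{\mu\nu}&=(D-4)\phi^\rho\,(2\nabla_\rho S_{\mu\nu}-\nabla_\mu S_{\nu\rho}-\nabla_\nu S_{\mu\rho}).
\end{aligned}\tag{5}
$$

### Higher spin

Write symmetric tensors as polynomials in an auxiliary vector $u$. The free operator is $\mathcal B=(-\Box)^s\Pi$, where $\Pi$ is the transverse-traceless projector of rank $s$ [10]. It is local because $\Pi$ has degree $s$ in $\eta_{\mu\nu}-\partial_\mu\partial_\nu/\Box$. The free action is invariant under
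$$
\delta h=u\cdot\partial\,\zeta+u^2\alpha ,\tag{6}
$$
where $\zeta$ has rank $s-1$ and the Weyl parameter $\alpha$ has rank $s-2$.

Let $\mathrm{Gr}$ denote the Gram determinant of a list of vectors, that is, the square of their exterior product. Define $E$ by
$$
E\big(e^{p\cdot x}(v\cdot u)^s,\;e^{q\cdot x}(w\cdot u)^s\big)=e^{(p+q)\cdot x}\,\mathrm{Gr}(u,p,v,q,w)^m .\tag{7}
$$
This is a bilinear differential operator of order $s$ in each argument. For $s=2$ it is proportional to the quadratic part of the Gauss–Bonnet field equation. Abelian higher-spin vertices of this type are known [11]; what is new here is their effect on the constraints.

The determinant is unchanged by $v\to v+\lambda p$, so $E$ is $\zeta$-invariant. It is unchanged by $u\to u+\lambda(p+q)$, so $E$ is divergence-free. Momentum conservation makes $\int h''\cdot E(h,h')$ totally symmetric. Hence (2) is exactly $\zeta$-invariant, with
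$$
\mathcal E=\mathcal Bh+E(h,h),\qquad T=\operatorname{tr}\mathcal E=\operatorname{tr}E(h,h).
$$

### The bifurcation matrix

Both families now have the same structure, with $s=2$ and $h=g$ for (1). The tensor $\mathcal E$ is divergence-free and quasilinear of order $2s$, with principal part a nonzero multiple of $\mathcal B$. Its trace $T$ has order $s$.

Let $L(\xi)$ be the principal symbol of the linearized $T$ acting on $\delta h=u^2\alpha$. Up to normalization,
$$
L(\xi)=\mathcal G^{\mu\nu}\xi_\mu\xi_\nu\quad\text{for (1)},\qquad 
L(\xi)\alpha=e^{-\xi\cdot x}\operatorname{tr}E(h,e^{\xi\cdot x}u^2\alpha)\quad\text{for (2)}.
$$
The matrix $L(\xi)$ is symmetric and annihilates multiples of $\xi\cdot u$. Let $L_\perp(\xi)$ be the bilinear form it induces on the quotient.

To see its role, gauge away the time components of $h$ and split the rest into a spatially traceless part $\mathring h$ and a trace $\alpha$. The field equations determine $\partial_t^{2s}\mathring h$, while in the free theory $\alpha$ is arbitrary. With interactions, the spatial components of $T=0$ are affine in $\partial_t^s\alpha$, with coefficient $L_\perp(dt)$. So this multiplier is determined precisely when $\det L_\perp(dt)\ne0$. For the pure $D=3$ model, failure of this condition is $G^{00}=0$, the condition of [1].

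We call an $s$-jet **regular** if $\det L_\perp(\xi)\neq0$ for some non-null $\xi$, and hence for generic $\xi$. This is an open condition that does not refer to a slicing. For (1) it means $\mathcal G\ne0$.

## 3. Counting degrees of freedom

We use Einstein's covariant count, developed in [12]. At a point of a solution, let $d(k)$ be the dimension of the space of $k$-jets of formal solutions of the linearized equations, modulo gauge transformations. There are $N$ DoF if
$$
d(k)=2N\,\frac{k^{D-1}}{(D-1)!}+O(k^{D-2}).
$$
This is the growth produced by $2N$ free functions on a slice. An overlooked gauge symmetry would make $d(k)$ grow like $k^D$. Put $M_j=\binom{D+j-1}{j}$, with $M_j=0$ for $j<0$, and $K_j=M_j-M_{j-2}$.

**Theorem 1.** *In both families:*

*(i) Every regular $s$-jet obeying $T=0$ belongs to a local analytic solution. The regular $k$-jets of solutions form a manifold whose tangent vectors are the $k$-jets of formal linearized solutions. Regular solutions exist for (2) and for pure (1).*

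*(ii) At $h=0$ in (2), and on open sets with $\mathcal G=0$ in (1), the linearized equations have the full Weyl symmetry and*
$$N_0=sK_s-(s+1)K_{s-1}.$$

*(iii) At every regular point there is no gauge symmetry beyond $\zeta$ (diffeomorphisms for (1)), and*
$$
N-N_0=\frac{sM_{s-2}-(s+2)M_{s-3}}{2}=\frac{s(D-3)+4}{2(D-1)}\binom{D+s-4}{s-2}.\tag{8}
$$

| Model | $s$ | $D$ | Vacuum $N_0$ | Regular $N$ |
|---|---|---|---|---|
| pure (1) | 2 | 3 | 1 | 2 |
| pure (1) | 2 | $\ge5$ | $D^2-2D-2$ | $D^2-2D-1$ |
| (2) | 4 | 5 | 70 | 85 |
| (2) | 4 | 6 | 170 | 194 |
| (2) | 6 | 5 | 203 | 273 |
| (13), one field | 3 | 4 | 12 | 20 |

*Table 1. Sample counts on the two branches.*

### The count

Let $b(k)=\binom{k+D}{D}$, the number of monomials of degree at most $k$.

**Lemma 1.** *On polynomial tensor fields, $\mathcal B$ maps onto the transverse-traceless tensors of rank $s$. For a regular jet, the constant-coefficient operator $L(\partial)$ maps onto the divergence-free tensors of rank $s-2$. In degrees at most $k$, these images have dimensions*
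$$K_sb(k)-K_{s-1}b(k-1)\qquad\text{and}\qquad M_{s-2}b(k)-M_{s-3}b(k-1).$$

*Proof.* Pair polynomials in $(x,u)$ with polynomials in $(\xi,u)$, degree by degree. The image of either operator is the annihilator of the kernel of its symbol on $\mathbb R[\xi,u]$.

Let $\mathfrak a=(\xi\cdot u,u^2)$ for $\mathcal B$, and $\mathfrak a=(\xi\cdot u)$ for $L$. For generic $\xi$ the kernel of the symbol is exactly $\mathfrak a$, in the relevant $u$-degree. So a polynomial $f$ in the kernel satisfies $q(\xi)f\in\mathfrak a$ for some polynomial $q\neq0$.

Both ideals are complete intersections, hence unmixed. Their complex zero sets have dimensions $2D-2$ and $2D-1$. The parts lying over $q(\xi)=0$ have dimensions at most $2D-3$ and $2D-2$, so they contain no component. Thus $q$ is not a zero divisor modulo $\mathfrak a$, and $f\in\mathfrak a$.

The annihilators of the two ideals are the stated spaces. Their dimensions are the Hilbert functions of the two complete intersections. ∎

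*Proof of Theorem 1, apart from the existence of regular jets.* Let $\mathcal R_k$ be the set of regular $k$-jets for which $\mathcal E$ vanishes through order $k-2s$ and $T$ through order $k-s$. Conditions of negative order are void. By Lemma 1 in degree zero, the differential of $T$ on $s$-jets is onto, so $\mathcal R_s$ is a manifold.

For $k>s$, take a point of $\mathcal R_{k-1}$ and add a homogeneous term $h_k$ of degree $k$. The first Taylor terms of $\mathcal E$ and $T$ that can be nonzero are $\mathcal E_*$, of degree $k-2s$, and $T_*$, of degree $k-s$. Both are affine in $h_k$.

The lowest-order part of the Noether identity shows that both are divergence-free for every $h_k$. For $T_*$ this is vacuous when $s=2$. Moreover $\mathcal E_*$ is traceless, because $T$ vanishes in degree $k-2s$.

By Lemma 1 we can choose $h_k$ to cancel $\mathcal E_*$. Adding $u^2\alpha$ to $h_k$ leaves $\mathcal E_*$ unchanged and shifts $T_*$ by $L(\partial)\alpha$, so we can cancel $T_*$ as well. Hence $\mathcal R_k\to\mathcal R_{k-1}$ is a surjective affine bundle of constant rank.

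The same induction applies to the equations linearized about a formal solution. Their solution jets therefore have the dimension of $\mathcal R_k$ and form its tangent space. In particular, $\mathcal R_{k+1}$ is the prolongation of $\mathcal R_k$ for $k\ge2s$, and the system is formally integrable. An analytic, formally integrable system has a local analytic solution through every point of every prolongation [13]. This proves the first two claims of (i).

The Killing tensor equations are of finite type, so the gauge jets have dimension $M_{s-1}b(k+1)+O(1)$. Subtracting these and the conditions counted in Lemma 1 gives
$$
\begin{aligned}
d(k)={}&M_sb(k)-M_{s-1}b(k+1)-K_sb(k-2s)+K_{s-1}b(k-2s-1)\\
&-M_{s-2}b(k-s)+M_{s-3}b(k-s-1)+O(1).
\end{aligned}\tag{9}
$$
The coefficients sum to zero, so there is no $k^D$ term. Since $b(k+j)-b(k)=jk^{D-1}/(D-1)!+O(k^{D-2})$,
$$
2N=2sK_s-(2s+2)K_{s-1}+sM_{s-2}-(s+2)M_{s-3}.\tag{10}
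$$

In case (ii) the linearized trace vanishes identically; for gravity this follows from (4). Self-adjointness then makes Weyl variations gauge symmetries. We take the perturbation traceless and repeat the induction with $\mathcal E_*$ alone. The conformal Killing tensor equations are of finite type for $D\geq3$, so
$$
d(k)=K_s\big[b(k)-b(k-2s)\big]-K_{s-1}\big[b(k+1)-b(k-2s-1)\big]+O(1).
$$
This gives $N_0$, and (10) then gives (8). ∎

As a check, let $n_j=M_j-M_{j-1}$ count spatial components. Then (10) reads $2N=2s(n_s-n_{s-2})+sn_{s-2}-2M_{s-1}$. These are the initial data for $\mathring h$ and $\alpha$, less $M_{s-1}$ constraints and $M_{s-1}$ residual gauge functions.

### Existence of the regular branch

**Lemma 2.** *Model (2) and pure (1) have regular, $O(D-1)$-invariant $s$-jets with $T=0$.*

*Proof.* For (1), take $W=0$ and
$$
S^\mu{}_\nu=\lambda\,\mathrm{diag}(1-D/2,1,\dots,1),\qquad\lambda\neq0.\tag{11}
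$$
Then $J^2=|S|^2$ and $G\ne0$.

For (2), let $n$ be the unit time vector and let $\langle\cdot\rangle$ average over orthonormal spatial pairs $(q,w)$. Define $\bar h_j$ and $\bar h$ by
$$
\frac1{s!}\big\langle((q+\lambda n)\cdot x)^s(w\cdot u)^s\big\rangle=\sum_{j=0}^m\lambda^{2j}\bar h_j,\qquad \bar h=\bar h_0+\sum_{j=1}^m r_j\bar h_j .
$$
We show that $\bar h$ is regular for all $r_j$, and then choose the $r_j$ to solve $T=0$.

*Regularity.* We have $\mathrm{Gr}(v',n,v,q+\lambda n,w)=-\mathrm{Gr}(\vec v\,',\vec v,q,w)$, so only $\bar h_0$ contributes to $L(n)$. By rotation invariance and homogeneity,
$$
\langle\mathrm{Gr}(\vec v\,',\vec v,q,w)^m\rangle=c\,\mathrm{Gr}(\vec v\,',\vec v)^m ,\tag{12}
$$
with $c>0$ because $D-1\ge4$. On unit vectors the right side is $c(1-z^2)^m$, where $z=\vec v\cdot\vec v\,'$.

Spatial tensors of rank $s$ decompose into spherical harmonics of degrees $2j\le s$, and the pure traces are those with $j<m$. By the Funk–Hecke formula, the bilinear form (12) is diagonal in this decomposition. With $\nu=(D-3)/2$, its eigenvalues are nonzero multiples of
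$$
\int_{-1}^1(1-z^2)^{m+\nu-1/2}\,C^\nu_{2j}(z)\,dz\;\propto\;\frac{(-m)_j\,(\nu)_j}{j!\,(\nu+m+1)_j}.
$$
The last expression is the constant term in the expansion of $C^\nu_{2j}$ in the Gegenbauer polynomials $C^{\nu+m}_l$ [14]. It is nonzero for $j\le m$. Hence the restriction to pure traces, which is $L_\perp(n)$ up to a factor, is nondegenerate.

*The trace equation.* Rotation invariance gives
$$E(\bar h,\bar h)=\sum_{j=0}^m E_j\,(u^0)^{s-2j}|\vec u|^{2j}.$$
An exterior product contains $n$ at most once. So $\mathrm{Gr}(u,q+\lambda n,w,q'+\lambda'n,w')^m$ has degree at most $s$ in $(u^0,\lambda,\lambda')$, and $E(\bar h_i,\bar h_l)$ contributes to $E_j$ only if $i+l\le j$.

At $\lambda'=0$ the part of top degree is $(-1)^m|(u^0q-\lambda\vec u)\wedge w\wedge q'\wedge w'|^s$. By (12), its average over $(q',w')$ is $(-1)^mc\,|u^0q-\lambda\vec u_\perp|^s$, where $\vec u_\perp$ is the projection orthogonal to $w$. Averaging over $q$ removes the odd powers of $q\cdot\vec u_\perp$. The remaining terms all have the same sign, and every $(u^0)^{s-2j}\lambda^{2j}$ occurs. Therefore, for $j\geq1$,
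$$E_j=c_jr_j+(\text{a function of }r_1,\dots,r_{j-1}),\qquad c_j\ne0,$$
while $E_0$ is a constant. Tracelessness is the recursion
$$(2j+2)(2j+D-1)E_{j+1}=(s-2j)(s-2j-1)E_j,\qquad 0\le j<m,$$
which we solve successively for $r_1,\dots,r_m$. ∎

This completes the proof of Theorem 1.

### The condition $G^{00}=0$ does not lower the count

In pure Schouten gravity, Theorem 1 gives the higher count at every point with $R_{\mu\nu}\ne0$, whatever the slicing. For example, consider
$$
ds^2=-F^2dt^2+d\vec x^{\,2},\qquad F=1+p(t)\,\vec x^{\,2},
$$
with any smooth $p\ge0$. Here $S=2pF\,dt^2$ has rank at most one, and the Weyl and Cotton tensors vanish. So $B=Q=0$, and the metric is an exact solution. (Conformally flat solutions of NMG at its partially massless point are studied in [15].)

Every slice has $G^{00}=0$, but $G_{ij}=2(D-2)p\,\delta_{ij}/F$. In $D=3$ this solution thus satisfies the one-DoF condition of [1] everywhere, yet it has two DoF wherever $p\ne0$. The slices are characteristic for $\mathcal G$, and no extra gauge symmetry is present.

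### Odd spins, low dimensions and towers

A simpler mechanism, in which the principal symbol itself changes rank, covers all remaining cases. Take any finite set of fields $h_s$ of spins $s\ge2$ in $D\ge3$. Let $R_s$ be the curvature of $h_s$, obtained by taking a curl on each index. Normalize it so that $R_s^\dagger R_s=(-\Box)^s$ on transverse tensors, and set
$$
I=\int d^Dx\,\Big[\tfrac12\sum_s h_s\cdot\mathcal Bh_s+\tfrac14X^2\Big],\qquad X=\sum_sR_s\cdot R_s .\tag{13}
$$

**Theorem 2.** *The vacuum of (13) has $\sum_s[sK_s-(s+1)K_{s-1}]$ DoF. Constant, purely spatial curvatures, not all zero, define exact solutions. These, and all solutions with nearby curvature, have the strictly larger count*
$$N=\sum_s\,[sM_s-(s+1)M_{s-1}].$$

*Proof.* The vacuum count is that of Theorem 1(ii), whose proof holds for any rank. The equations $\mathcal Bh_s+R_s^\dagger(XR_s)=0$ are divergence-free and are solved by constant curvatures.

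On transverse tensors their symbol is block diagonal, with blocks $(-\xi^2)^s(\Pi+X)$, apart from a rank-one term built from $R_s\cdot\delta R_s$. For purely spatial $R_s$ and $\xi=dt$, that term vanishes and $X>0$. So the symbol is invertible on transverse tensors, and this persists for nearby curvatures.

The proof of Lemma 1, with the ideal $(\xi\cdot u)$ in each component, shows that the frozen operator maps onto all divergence-free polynomial tensors. We repeat the induction, at step $k$ solving the degree $k-s$ part of each equation for the degree $k+s$ parts of the fields. Each spin contributes $-M_{s-1}+2sM_s-(2s+1)M_{s-1}$ to $2N$.

The jump per spin is $sM_{s-2}-(s+1)M_{s-3}$. It is positive because $M_{s-3}/M_{s-2}\le(s-2)/s$. ∎

## 4. Dynamics of the Weyl mode

### Perturbation theory

Consider (2) or pure (1), and expand the deviation from the vacuum as $\epsilon h^{(1)}+\epsilon^2h^{(2)}+\cdots$. The trace equation begins at order $\epsilon^2$, with a term $T^{(2)}$ proportional to $\operatorname{tr}E(h^{(1)},h^{(1)})$ or to $\sigma_2(S^{(1)})$. We call $h^{(1)}$ regular if the leading term of $L$, which is linear in $h^{(1)}$, satisfies the regularity condition.

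**Theorem 3.** *Work with formal power series at a point. A regular free solution $h^{(1)}$ extends to all orders in $\epsilon$ if and only if $T^{(2)}=0$. Every free solution can be made regular, with $T^{(2)}=0$, by a transformation (6).*

*Proof.* Necessity is the order $\epsilon^2$ of $T=0$. For sufficiency, write the deviation as $\epsilon H$. The expressions $\mathcal E/\epsilon$ and $T/\epsilon^2$ are analytic in $\epsilon$ at zero, and they obey the identities used in Theorem 1.

The implicit function theorem continues the $s$-jet of $h^{(1)}$ to a regular solution of $T/\epsilon^2=0$ for small $\epsilon$. Each later step of the induction is a solvable linear system whose rank is independent of $\epsilon$, including $\epsilon=0$. So each Taylor coefficient of $H$ can be chosen analytic in $\epsilon$ and equal to that of $h^{(1)}$ at $\epsilon=0$.

For the last claim, polynomials of degree $s$ in both $x$ and $u$, modulo (6), form the traceless two-row representation $(s,s)$ of the Lorentz group. It contains no $O(D-1)$ singlet. So the jet $\bar h$ of Lemma 2 is pure gauge in the free theory.

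Add $\lambda(\bar h+u^2\beta)$ to $h^{(1)}$, with $\beta$ of degree $s$ in $x$. For large $\lambda$, Lemma 1 and the implicit function theorem give a small $\beta$ for which $T^{(2)}$ vanishes at the origin. The resulting jet is regular. Lemma 1 then removes the higher Taylor terms of $T^{(2)}$ by further Weyl transformations. ∎

This resolves the classical puzzle of [1]. The Weyl mode of $h^{(j)}$ is governed by the trace equation at order $\epsilon^{j+1}$. For $j\geq2$ that equation is linear, with symbol $L$ evaluated on $h^{(1)}$. Its inverse takes the place of the missing propagator.

### The Cauchy problem

For gravity we can go beyond analytic solutions. Cauchy data for (1) on a spacelike surface $\Sigma=\{t=0\}$ are the fields $\partial_t^jg$, $0\le j\le3$, subject to
$$
\mathcal E^t{}_\mu=0,\qquad T=0,\qquad\partial_tT=0.\tag{14}
$$
The first condition contains no fourth time derivative, because the symbol of $\mathcal B$ is transverse. We call the data *admissible* if, for one choice of sign, $\pm\mathcal G^{\mu\nu}$ is Lorentzian and $\pm\mathcal G^{tt}<0$.

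Admissibility is an open condition, and admissible data exist in the pure theory. Indeed (11) gives a Lorentzian cone with squared speed $(D-2)/(2D-2)$, and Theorem 1 realizes this curvature in a solution.

**Theorem 4.** *For any $D\ge3$, $a$ and $\Lambda$, smooth admissible data are induced by a smooth solution of (1) near $\Sigma$. The solution is unique near $\Sigma$ up to diffeomorphisms fixing $\Sigma$. For compact $\Sigma$ it depends continuously on the data, in the gauge below.*

We use Leray's theorem [16] in the following form. Give the unknowns $U^K$ weights $m_K$ and the equations weights $n_J$. Suppose the $J$th equation is a scalar operator of order $m_J-n_J$ acting on $U^J$, whose coefficients and remaining terms involve $U^K$ only through order $m_K-n_J-1$. If these operators are strictly hyperbolic relative to $\Sigma$, compatible smooth data have a unique local smooth solution, with finite propagation speed and continuous dependence.

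*Proof.* Write the physical metric as $\hat g=e^{2\phi}g$. We fix $g$ by a wave gauge and by $R(g)=0$, a device familiar from the conformal Einstein equations [17]. Derivatives and traces below refer to $g$.

*Reduced system.* Extend the data to any smooth metric $\hat g'$. Solve the linear conformal wave equation to make $g'=e^{-2\phi'}\hat g'$ scalar-flat, with $\phi'=\partial_t\phi'=0$ on $\Sigma$. Let $H^\mu=g^{\alpha\beta}(\Gamma^\mu_{\alpha\beta}-\Gamma'^\mu_{\alpha\beta})$.

By (3) and (5),
$$
Y:=e^{2\phi}\hat{\mathcal E}=\Box S-\nabla\nabla J+\mathcal KS+A(S),\tag{15}
$$
where, for any symmetric tensor $P$,
$$
A(P)_{\mu\nu}=W_{\mu\rho\nu\sigma}\big[2P^{\rho\sigma}+(D-4)\phi^\rho\phi^\sigma\big]+|P|^2g_{\mu\nu}-D(P^2)_{\mu\nu}+e^{2\phi}Q_{\mu\nu}(\hat g,P+\Phi).
$$
Note that $\operatorname{tr}A(P)=e^{4\phi}T(\hat g,P+\Phi)$, and that no third derivative of $\phi$ occurs.

Choose a vector field $V$ that is timelike for the initial $\mathcal G$. With ${}^\circ$ denoting the traceless part, consider the system
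$$
\begin{aligned}
R_{\mu\nu}-\nabla_{(\mu}H_{\nu)}&=(D-2)P_{\mu\nu},\\
\Box P+[\mathcal KP+A(P)]^\circ&=0,\\
V^\mu\partial_\mu\,T(\hat g,P+\Phi)&=0
\end{aligned}\tag{16}
$$
for $(g,P,\phi)$. The first two equations are wave equations for $g$ and $P$. By (4), the third has principal part $V^\lambda\mathcal G^{\mu\nu}\partial_\lambda\partial_\mu\partial_\nu\phi$, which is strictly hyperbolic by admissibility.

The weights $m=(3,2,3)$ and $n=(1,0,0)$ satisfy Leray's conditions. We solve (16) with the data of $(g',S(g'),\phi')$, patching local solutions by uniqueness.

The second equation gives $\Box\operatorname{tr}P=0$, so $\operatorname{tr}P=0$. The third, with (14), gives $T(\hat g,P+\Phi)=0$. The primed fields satisfy the first equation identically and the third on $\Sigma$. Therefore $g-g'$ and $\phi-\phi'$ are $O(t^4)$. So $\hat g$ has the prescribed data, and $H=O(t^3)$.

*Propagation of the gauge.* Put $\Delta=S-P$, $\delta=\operatorname{tr}\Delta$ and $Z_\nu=\nabla^\mu\Delta_{\mu\nu}-\nabla_\nu\delta$. The first equation of (16) gives
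$$
(D-2)\Delta_{\mu\nu}=\nabla_{(\mu}H_{\nu)}-\frac{g_{\mu\nu}\nabla\cdot H}{2(D-1)},\qquad \Box H_\nu+R_\nu{}^\mu H_\mu=2(D-2)Z_\nu.\tag{17}
$$
The Bianchi identity gives $\nabla^\mu P_{\mu\nu}=-Z_\nu$, so $\operatorname{tr}\mathcal KP=2(D-4)\phi^\rho Z_\rho$. Subtracting the second equation of (16) from (15) yields
$$
Y=\Box\Delta-\nabla\nabla\delta+\mathcal K\Delta+O(\Delta,Z),\tag{18}
$$
where $O(\cdot)$ denotes terms linear in the arguments, with smooth coefficients.

The Noether identity of $\hat g$ reads
$$
\nabla^\mu Y_{\mu\nu}+(D-4)\phi^\mu Y_{\mu\nu}-\phi_\nu\operatorname{tr}Y=0 .
$$
Modulo $O(\Delta,\nabla\Delta,Z,\nabla Z)$ we have $\operatorname{tr}Y\equiv0$ and
$$
\begin{aligned}
\nabla^\mu(\Box\Delta_{\mu\nu}-\nabla_\mu\nabla_\nu\delta)&\equiv\Box Z_\nu,\\
\nabla^\mu(\mathcal K\Delta)_{\mu\nu}&\equiv-(D-4)\phi^\mu(\Box\Delta_{\mu\nu}-\nabla_\mu\nabla_\nu\delta)\equiv-(D-4)\phi^\mu Y_{\mu\nu}.
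\end{aligned}
$$
The second derivatives of $\Delta$ thus cancel, leaving
$$
\Box Z=O(Z,\nabla Z,\nabla H,\nabla\nabla H).\tag{19}
$$
Equations (17) and (19) form a homogeneous linear Leray system for $(H,Z)$, with weights $m=(3,2)$ and $n=(1,0)$.

We already have $H=O(t^3)$, hence $\Delta=O(t^2)$ and $Z=O(t)$. On $\Sigma$, (18) then gives $Y^t{}_\nu=g^{tt}\partial_tZ_\nu$, which vanishes by (14). All initial data of $(H,Z)$ are zero, so $H=Z=0$. Then $\Delta=0$ and $\hat{\mathcal E}=0$.

*Uniqueness and continuity.* Take any solution with the given data and rescale it to be scalar-flat as above. Transport it by the wave map to $g'$ that agrees with the identity to first order on $\Sigma$. These two wave equations fix their Taylor coefficients in $t$ recursively. So the conformal factor agrees with $\phi'$ through order $t^3$, and the map agrees with the identity through order $t^4$.

The transformed fields solve (16) with the same data, and hence coincide with our solution. If we take $\hat g'$ to be the cubic Taylor polynomial of the data, every step is continuous in the data. ∎

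The admissibility hypothesis cannot simply be dropped. In the example of Section 3, choose $p=0$ for $t\le0$ and $p>0$ for $t>0$. The resulting curved solution has exactly the Cauchy data of Minkowski space.

## 5. Conclusions

Constraint bifurcation occurs for every integer spin $s\geq2$ and in every $D\ge3$, and we have computed the jump for explicit models. For even spins in $D\ge5$ it arises from a cubic vertex that leaves the principal symbol unchanged, as in the original example. In Schouten gravity the Weyl mode propagates on the cone of $\mathcal G^{\mu\nu}$. The vanishing of $\mathcal G^{00}$ marks a characteristic slice, while the vanishing of the whole tensor restores the linearized gauge symmetry.

Our results are classical and local in time. The higher-spin gauge algebras are abelian, and we claim neither ghost freedom nor smooth well-posedness for those models. For $s>2$ we have not classified backgrounds on which $L_\perp(\xi)$ has intermediate generic rank.

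Reference [1] ends with necessary conditions for bifurcation. The proof of Theorem 1 shows that the following conditions on an analytic Lagrangian deformation of the free theory are sufficient, and that they imply the jump (8):

1. The interacting field equations remain divergence-free.
2. Their principal part remains $\mathcal B$.
3. Their trace has order $s$, with a symmetric symbol $L$ on Weyl modes.
4. The trace equation has a solution jet at which $\det L_\perp(\xi)$ is not identically zero.
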